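\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Petrovsky's inequality across deep nests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P25, 32Q65; Secondary 14P05}
\keywords{Hilbert's 16th problem, nests, pseudoholomorphic curves}

\begin{abstract}
We prove a new restriction on the arrangement of the ovals of a real
algebraic or pseudoholomorphic plane curve of even degree $d$. If up to six
groups of ovals are pairwise separated by more than $d/3$ ovals, then
Petrovsky's inequality still holds when the parity is chosen independently in
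each group. The threshold $d/3$ and the leading term of the bound are both
optimal. We deduce an asymptotic solution of Hilbert's 16th problem for a
family of curves with deep nests. For algebraic curves, a weaker restriction
persists down to $d/6$.
\end{abstract}
\maketitle

Let $J$ be an almost complex structure on $\C P^2$, tamed by the Fubini--Study
form, for which the complex conjugation is anti-holomorphic. A \emph{real
$J$-curve} is a conjugation invariant $J$-holomorphic curve $C\subset\C P^2$.
Real algebraic curves correspond to the standard $J$. Curves are non-singular
unless stated otherwise.

A component of the real part $\R C$ is an \emph{oval} if it bounds a disk in
$\R P^2$. An oval is \emph{even} or \emph{odd} according to the number of
ovals which surround it, and is \emph{empty} if it surrounds none. A
\emph{nest of depth $m$} is a set of $m$ ovals whose disks are totally ordered
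by inclusion. A \emph{region} is a component of $\R P^2\setminus\R C$. Each
orientable region is bounded from the outside by one oval, and we denote by
$h(C)$ the number of orientable regions with negative Euler characteristic.

We say that connected sets $K_1,\ldots,K_r\subset\R P^2$ are \emph{$m$ apart}
if, for $i\ne j$, there are at least $m$ ovals $O$ such that $K_i$ and $K_j$
lie in distinct components of $\R P^2\setminus O$. We denote by $p_i$
(resp.\ $n_i$) the number of even (resp.\ odd) ovals whose closed disk is
contained in $K_i$.

\section{Introduction}\label{sec:intro}

The first part of Hilbert's 16th problem asks how the ovals of a curve of
degree $d$ can be arranged. By Harnack's Theorem there are at most
$\frac{(d-1)(d-2)}2+1\sim\frac12d^2$ of them. B\'ezout's Theorem bounds the
depth of nests, and the following statement bounds the number of ovals of a
given parity.

\begin{thm}[Petrovsky \cite{Pet}, Arnold \cite{Arn}]\label{thm:classical}
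Let $C$ be a curve of degree $2k$, and color its regions alternately in black
and white. Then the number of black orientable regions is at most
$\frac32k(k-1)+1+w$, where $w$ is the number of white orientable regions with
negative Euler characteristic.
\end{thm}

The proof is topological and applies to all flexible curves in the sense of
Viro \cite{Vir}, in particular to real $J$-curves. Hence if $h(C)=o(d^2)$, at
most $\frac38d^2+o(d^2)$ ovals have the same parity. Simple Harnack curves
\cite{Mik,Bru14} show how this is compatible with Harnack's bound: three
quadrants contain together about $\frac38d^2$ even ovals, and the fourth one
contains about $\frac18d^2$ odd ovals.

\bigskip
Theorem~\ref{thm:classical} only sees the depth of an oval modulo 2. The
purpose of this paper is to show that the depth itself matters: even and odd
ovals can no longer balance each other when a deep nest lies between them.

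\begin{thm}\label{thm:main}
Let $C$ be a real $J$-curve of degree $d=2k\ge4$, and let $K_1,\ldots,K_r$ be
connected open sets which are $m$ apart, with $r\le6$ and $m>d/3$. Then
$$\sum_{i=1}^r\max(p_i,n_i)\ \le\ \frac32k(k+1)+2+h(C).$$
\end{thm}

Theorem~\ref{thm:classical} bounds $\sum p_i$ and $\sum n_i$, and allows the
left hand side above to be as large as Harnack's bound. So the gain is of
order $d^2$. Explicit prohibited $M$-curves are given in
Appendix~\ref{app:M}.

Together with B\'ezout's Theorem, this restriction is asymptotically complete
in the following situation. Fix $2\le r\le6$, real numbers $\delta_i>0$ and
$b_i\ge0$, and parities $\epsilon_i$, for $1\le i\le r$. We say that a
sequence of curves $C$ of even degrees $d\to\infty$ \emph{realizes} these data
if
\begin{itemize}
\item $h(C)=o(d^2)$;
\item $C$ has $r$ nests lying in disjoint disks, and the $i$-th one has depth
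at least $\delta_id-o(d)$;
\item the innermost oval of the $i$-th nest surrounds at least
$b_id^2-o(d^2)$ empty ovals of parity $\epsilon_i$.
\end{itemize}

\begin{thm}\label{thm:classif}
Suppose that $\delta_i+\delta_j>\frac13$ for all $i\ne j$. The following are
equivalent:
\begin{enumerate}
\item the data are realized by real algebraic curves;
\item the data are realized by real pseudoholomorphic curves;
\item any two of the $\delta_i$ have sum at most $\frac12$, any five of them
have sum at most $1$, and $b_1+\cdots+b_r\le\frac38$.
\end{enumerate}
\end{thm}

The answer does not depend on the parities, and the condition on the $b_i$
does not involve the $\delta_i$. In particular the nests, however deep, cost
asymptotically no empty ovals. Our next statement shows that the constant
$\frac13$ in Theorem~\ref{thm:main} cannot be lowered.

\begin{thm}\label{thm:threshold}
Let $0<\delta<\frac13$. For any large $d$ divisible by $6$, there is a real
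algebraic curve $C$ of degree $d$, with $h(C)=O(d)$, which has a nest of depth
$\lceil\delta d\rceil$, at least $\frac38d^2-O(d)$ empty ovals of one parity
outside this nest, and at least $\frac18(1-3\delta)^2d^2-O(d)$ empty ovals of
the other parity inside its innermost oval.
\end{thm}

Nevertheless, algebraic curves remain constrained below this threshold.

\begin{thm}\label{thm:alg}
Let $C$ be a real algebraic curve of even degree $d$, and let $K_1,\ldots,K_r$
be connected open sets which are $m$ apart. Let $e$ be an even integer such
that $2\le e\le d-4$, $e\ge2(d-3m)-2$, and $r\le\frac{(e+1)(e+2)}2$. Then
$$\sum_{i=1}^r\max(p_i,n_i)\ \le\ \frac{d(d-1)}2-\frac{(d-e)(d-e-2)}{16}.$$
\end{thm}

For $r$ fixed and $d/6<m\le d/3$, the right hand side can be taken equal to
$\frac12d^2-\frac1{16}(6m-d)^2+O(d)$.

These results leave the range $m\le d/3$ unfinished. There is a gap between
Theorems~\ref{thm:threshold} and~\ref{thm:alg}, and we obtain no restriction
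when $m\le d/6$. We do not know either whether Theorem~\ref{thm:alg} holds for
$J$-curves. Its proof uses the linear structure of the space of curves, and
Orevkov \cite{Ore21} showed that some inequalities on complex orientations
obtained in this way fail for $J$-curves. Mikhalkin's Theorem on simple
Harnack curves, on the other hand, does extend to $J$-curves by Brugall\'e's
work \cite{Bru14}, as Theorems~\ref{thm:main} and~\ref{thm:classif} do.

\medskip
Several of our tools are classical. Applying a topological restriction to the
union of a curve with an auxiliary line or conic is a standard device, see
\cite{Vir}. Curves with a deep nest have been studied by Orevkov by means of
pencils of lines and braids \cite{Ore99,Ore02}. The use of the Euler--Jacobi
formula with a squared polynomial goes back to Petrovsky \cite{Pet}, and its
weighted form to Khovanskii \cite{Kho}. Signs of residues on real curves are
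exploited in \cite{KS,Ore21}. Our constructions are a variant of the small
perturbations of Harnack and Hilbert \cite{Har,Hil}.

What seems to be new is the way the auxiliary curve is obtained. It is not
drawn through given points. We ask instead that it has a prescribed sign on
each $K_i$, and we argue as in Chebyshev's alternation theorem: if this is
impossible in degree $e$, then some curve of degree $e$ travels at least $3e$
times between sets of opposite signs, which contradicts B\'ezout's Theorem. We
do this for $J$-conics in Section~\ref{sec:main}, and for algebraic curves of
any even degree in Section~\ref{sec:alg}. The constructions are in
Section~\ref{sec:constr}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Real $J$-conics}\label{sec:conics}
We recall some facts from \cite{Gro}. Two $J$-holomorphic curves without
common component intersect positively. A unique $J$-line passes through two
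distinct points, and a possibly singular $J$-curve of degree 2 passes through
any five points. Such a curve is an embedded sphere, a pair of distinct lines,
or a double line, and these curves form a compact family. If a sequence of
them converges to a reduced curve, then the convergence is smooth away from
the node.

We call \emph{conic} a real $J$-curve $Z$ of degree 2 which is either
non-singular with $\R Z\ne\emptyset$, or the union of two distinct real lines.
These are exactly the real curves of degree 2 whose real part disconnects
$\R P^2$. A \emph{sign function} of $Z$ is a map
$\sigma:\R P^2\to\{0,\pm1\}$ equal to $0$ on $\R Z$, to $1$ on one component
of $\R P^2\setminus\R Z$, and to $-1$ on the other one. Given two sets $K_+$
and $K_-$, we say that $(Z,\sigma)$ \emph{weakly separates} them if
$\pm\sigma\ge0$ on $K_\pm$, and \emph{separates} them if $\pm\sigma>0$ on
$K_\pm$.

\subsection{A conic with prescribed signs}
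In this subsection, $C$ is a real $J$-curve of any degree $d\ge3$.

\begin{lemma}\label{lem:push}
Let $K_+$ and $K_-$ be disjoint compact subsets of $\R P^2$ such that any arc
from $K_+$ to $K_-$ contains in its interior at least $m>d/3$ points of
$\R C$. If a conic weakly separates $K_+$ and $K_-$, then some non-singular
conic separates them.
\end{lemma}

\begin{proof}
Let $(Z,\sigma)$ be weakly separating, and set $A_\pm=K_\pm\cap\R Z$. Given a
circle $\Lambda\subset\R Z$, we call \emph{mixed arc} of $\Lambda$ a component
of $\Lambda\setminus(A_+\cup A_-)$ with one end in $A_+$ and the other one in
$A_-$. The number of mixed arcs of $\Lambda$ is finite and even, and each of
them contains $m$ points of $\R C$. We first choose four points
$x_1,\ldots,x_4$ on $Z$.

Suppose that $Z$ is non-singular. Since $6m>2d$, the circle $\R Z$ has at most
four mixed arcs. We take one point in each of them, and we complete with pairs
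of conjugated non-real points of $Z$.

Suppose now that $Z=L_1\cup L_2$, with node $o$. Since $4m>d$, each $\R L_i$
has at most two mixed arcs. If $o\notin A_+\cup A_-$, we claim that $o$ can be
added to one of the sets $A_\pm$ so that this remains true. Adding $o$ to
$A_+$ produces four mixed arcs on $\R L_i$ only if $\R L_i$ already has two of
them, and $o$ lies in an arc of $\R L_i\setminus(A_+\cup A_-)$ with both ends
in $A_-$. Hence if both choices fail, each line has two mixed arcs, and $o$
lies in an arc with ends in $A_-$ on one line and in an arc with ends in $A_+$
on the other line. The four halves of these last two arcs form two arcs from
$A_-$ to $A_+$ through $o$. Altogether we get
$$|\R L_1\cap\R C|+|\R L_2\cap\R C|\ge6m>2d,$$
which proves the claim. So we may assume that $o\in A_+\cup A_-$. On each line
we take one point in each mixed arc if there are two such arcs, and two
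conjugated non-real points otherwise.

In both cases, there is a locally constant function
$\theta:\R Z\setminus\{x_1,\ldots,x_4\}\to\{\pm1\}$ which changes sign at each
real $x_i$ and is equal to $\pm1$ on $A_\pm$. Let $x$ be a fifth smooth point
of $\R Z$. By positivity of intersections, $Z$ is the only curve of degree 2
through $x_1,\ldots,x_4,x$. Let $x'$ be a generic real point close to $x$ with
$\sigma(x')=-\theta(x)$. No three of the points $x_1,\ldots,x_4,x'$ are on a
line, so the curve $Z'$ of degree 2 through them is non-singular and unique,
hence real. It converges to $Z$ when $x'$ tends to $x$. Let $\sigma'$ be the
sign function of $Z'$ which coincides with $\sigma$ away from $\R Z$.

The curves $Z$ and $Z'$ meet only at $x_1,\ldots,x_4$, and they do so
transversely. Since $\sigma'(x)=\theta(x)$, we have $\sigma'=\theta$ on $\R Z$
outside the $x_i$. Near a smooth point of $Z$ lying in $A_+$, the curve
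$\R Z'$ is a graph over $\R Z$, so it is contained in $\{\sigma<0\}$. The same
conclusion holds near $o$ if $o\in A_+$. Indeed, let $U$ be a small disk around
$o$. The curve $\R Z'$ does not meet $\R Z\cap U$, and meets $\partial U$ only
in $\{\sigma<0\}$. Being connected, it cannot enter $U\cap\{\sigma>0\}$. Thus
$\sigma'>0$ on $K_+$ in a fixed neighborhood of $A_+$. On the rest of $K_+$ we
have $\sigma'=\sigma>0$ as soon as $x'$ is close enough to $x$. The same
argument applies to $K_-$.
\end{proof}

\begin{prop}\label{prop:conic}
Let $K_1,\ldots,K_r$ be compact connected subsurfaces of $\R P^2$ which are
$m$ apart, with $r\le6$ and $m>d/3$. Let $s_1,\ldots,s_r$ be signs, not all
equal. Then there is a non-singular conic with a sign function equal to $s_i$
on $K_i$ for all $i$.
\end{prop}

\begin{proof}
Choose a generic interior point $u_i$ in each $K_i$. Take a non-singular conic
through the $u_i$ with $i\le5$. If $r=6$, choose its sign function so that
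$s_6\sigma(u_6)\ge0$. By Lemma~\ref{lem:push}, some conic has sign $s_i$ at
$u_i$ for all $i$, hence on a small closed disk $D_i\subset K_i$ around $u_i$.

Choose continuous surjections $\gamma_i:[0,1]\to K_i$ with $\gamma_i(0)=u_i$,
and set
$$K_\pm(t)=\bigcup_{s_i=\pm1}\bigl(D_i\cup\gamma_i([0,t])\bigr).$$
The set $T$ of those $t\in[0,1]$ for which a non-singular conic separates
$K_+(t)$ and $K_-(t)$ is an interval containing $0$, open in $[0,1]$. Let
$t_j\in T$ increase to $t$, and let $(Z_j,\sigma_j)$ be corresponding conics.
After extraction, $Z_j$ converges to a real curve $Z$ of degree 2, and
$\sigma_j$ converges on $\R P^2\setminus\R Z$ to a locally constant function
$\sigma$. This function takes both values because of the disks $D_i$. Hence
$Z$ is a conic, and $\sigma$ is one of its sign functions. It weakly separates
$K_+(t)$ and $K_-(t)$, so $t\in T$ by Lemma~\ref{lem:push}. Therefore
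$1\in T$.
\end{proof}

\subsection{Application of Petrovsky's inequality}\label{sec:apply}
Replace each $K_i$ by a compact connected subsurface containing the disks of
the $p_i+n_i$ ovals under consideration. Set $s_i=1$ if $p_i\ge n_i$, and
$s_i=-1$ otherwise. If all these signs are equal, Theorem~\ref{thm:main}
follows from Theorem~\ref{thm:classical}. Otherwise let $(Z,\sigma)$ be given
by Proposition~\ref{prop:conic}. By automatic transversality \cite{HLS} and
Sard's Theorem, we may move $Z$ slightly so that it is transverse to $C$.

Let $\tau$ be equal to $1$ on the regions of $C$ bounded from the outside by
an even oval, and to $-1$ on the other ones. Color a component of
$\R P^2\setminus(\R C\cup\R Z)$ in black if $\sigma\tau=1$ on it, and in white
otherwise. The nodes of $C\cup Z$ are positive, and can be smoothed
equivariantly and independently (see for example \cite{Ore02}). At each real
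node we choose the smoothing which joins the two white quadrants. We obtain a
flexible curve $C'$ of degree $2k+2$, whose regions are colored alternately.

Since $\R Z$ avoids $K_i$, the curve $C'$ has at least $\max(p_i,n_i)$ black
orientable regions contained in $K_i$. On the other hand $\R Z$ is connected,
so all white components adjacent to $\R Z$ merge into a single region of $C'$.
Any other white region of $C'$ is a region of $C$. Hence $w\le h(C)+1$ for
$C'$, and Theorem~\ref{thm:classical} gives
$$\sum_{i=1}^r\max(p_i,n_i)\le\frac32(k+1)k+1+h(C)+1.$$
This ends the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

Let $V$ be the space of real ternary forms of degree $e$, and let
$\nu=\dim V=\frac{e(e+3)}2+1$. Since $e$ is even, we may view an element of
$V$ as a function on $\R P^2$ by evaluating it on unit vectors.

\subsection{A polynomial with prescribed signs}

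\begin{lemma}\label{lem:alternation}
Let $X$ be a real algebraic curve of degree $e$, and let $W\subset\R X$ be a
non-empty finite set. Suppose that $\sum_{z\in W}c_zQ(z)=0$ for all $Q\in V$,
with $c_z\in\R^*$. Then at least $3e$ arcs of $\R X\setminus W$ join two points
whose coefficients have opposite signs.
\end{lemma}

\begin{proof}
Any section of $\mathcal O_X(e)$ is the restriction of a form. By Serre
duality, there is a meromorphic section $\eta$ of $K_X(-e)=\mathcal O_X(-3)$,
with simple poles on $W$ and no other pole, such that the 1-form
$\omega=(x_0^2+x_1^2+x_2^2)^{e/2}\eta$ has residue $c_z$ at each $z\in W$. This
section is unique, hence real, and it has $|W|-3e$ zeros. The set $W$ cuts out
$|W|$ arcs on the components of $\R X$ that it meets. If the residues at the
two ends of such an arc have the same sign, then $\omega$ changes sign along
this arc, so $\eta$ vanishes on it. This happens for at most $|W|-3e$ arcs.
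\end{proof}

Define the signs $s_i$ as in Section~\ref{sec:apply}, and let $Y_i$ be the
union of the $p_i+n_i$ ovals under consideration in $K_i$.

\begin{lemma}\label{lem:poly}
There is a non-zero $S\in V$ such that $s_iS\ge0$ on $Y_i$ for all $i$.
\end{lemma}

\begin{proof}
Call a finite subset of $\bigcup Y_i$ \emph{generic} if any $\nu$ or fewer of
its points impose independent conditions on $V$, and if the curve of degree
$e$ through any $\nu-1$ of them is non-singular. The curve $C$ is irreducible
of degree $d>e$, and a general curve of degree $e$ is determined by its
intersection with $C$. So genericity is a non-empty Zariski open condition on
tuples of points of $C$, and there are generic sets which are arbitrarily
dense in $\bigcup Y_i$. By compactness of the unit sphere of $V$, it is enough
to find, for any generic set, an element of $V$ with sign $s_i$ at all its
points in $Y_i$, for all $i$.

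Suppose that there is no such element. By the theorems of Gordan and
Carath\'eodory, there are points $z_0,\ldots,z_\nu$ in our set and a
non-trivial relation $\sum c_jQ(z_j)=0$ on $V$, with $s_ic_j\ge0$ whenever
$z_j\in K_i$. By genericity no $c_j$ is zero. Since $r\le\nu$, two of these
points, say $z_0$ and $z_1$, lie in the same $K_i$. Let
$\ell_1,\ldots,\ell_\nu$ be the basis of $V$ dual to $z_1,\ldots,z_\nu$. For
any $u\in\R P^2$ we have
\begin{equation}\label{equ:relation}
c_0Q(u)-\sum_{j=1}^\nu c_0\ell_j(u)Q(z_j)=0\qquad\mbox{for all }Q\in V,
\end{equation}
and for $u=z_0$ this is the previous relation. In particular $\ell_1(z_0)<0$,
whereas $\ell_1(z_1)=1$.

Move $u$ from $z_0$ to $z_1$ inside $K_i$, along a path which avoids, except
at its end, the finitely many points where two of the $\ell_j$ vanish. Stop
the first time that some $\ell_j(u)$ vanishes. The non-singular curve
$X=\{\ell_j=0\}$ then contains $u$ and the $\nu-1$ points $z_l$ with
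$l\ne0,j$. Equation~(\ref{equ:relation}) is a relation between these $\nu$
points, whose coefficients are non-zero and have kept their signs.

By Lemma~\ref{lem:alternation}, at least $3e$ of the open arcs cut out by
these points on $\R X$ join two distinct sets among $K_1,\ldots,K_r$. Each such
arc contains $m$ points of $C$. The $\nu-1$ points $z_l$ lie on $C$ as well, so
B\'ezout's Theorem gives
$$3em+\frac{e(e+3)}2\le ed.$$
Hence $e\le2(d-3m)-3$, contrary to our assumption.
\end{proof}

\subsection{Application of the Euler--Jacobi formula}
Let $S$ be given by Lemma~\ref{lem:poly}. It has finitely many zeros on $C$.
Choose generic affine coordinates $(x,y)$ such that the center $v$ of the
pencil of vertical lines lies in the non-orientable region of $C$. Let
$f(x,y)$ be an equation of $C$ which is positive on this region. The curves
$f=0$ and $f_y=0$ meet transversely in a set $E$ of $d(d-1)$ affine points,
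and $S$ does not vanish on $E$.

The Euler--Jacobi formula states that $\sum_EP/(f_xf_{yy})=0$ for any
polynomial $P$ of degree at most $2d-4$. Taking $P=f_xSQ^2$, we get
\begin{equation}\label{equ:EJ}
\sum_{z\in E}\frac{S(z)}{f_{yy}(z)}\,Q(z)^2=0
\qquad\mbox{if }\deg Q\le\frac{d-e-4}2.
\end{equation}
These polynomials $Q$ form a space of dimension $q=\frac{(d-e)(d-e-2)}8$.

On the disk bounded by an oval, the projection from $v$ lifts to a real valued
function. Its maximum and its minimum are two points of $E$ at which the
tangent line is locally outside the disk. At these points, $f_{yy}$ is
positive if the oval is even, and negative if it is odd. Hence $S/f_{yy}>0$ on
a set $E_0\subset E$ consisting of $2\sum\max(p_i,n_i)$ real points.

If $|E\setminus E_0|<q$, then some non-zero real $Q$ vanishes on the
conjugation invariant set $E\setminus E_0$. By (\ref{equ:EJ}) it vanishes on
the whole of $E\subset C$, which contradicts B\'ezout's Theorem. Thus
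$|E_0|\le d(d-1)-q$, and Theorem~\ref{thm:alg} is proved. \qed

\section{Proof of Theorems \ref{thm:classif} and \ref{thm:threshold}}
\label{sec:constr}

Let $G$ be a real form of degree $e$ defining a non-singular curve $B$ of
genus $g$, with $\R B\ne\emptyset$. We view forms as functions on the unit
sphere $S^2$. Choose a lift to $S^2$ of each oval of $B$ and, if $e$ is odd, of
one closed arc of its one-sided component. We denote these lifts by
$\Gamma_1,\Gamma_2,\ldots$, and their union by $\Gamma$. We use a tubular
neighborhood $\Gamma\times(-\rho,\rho)$, with coordinates $(x,y)$ such that
$y=G$.

\subsection{Forms with prescribed zeros}

\begin{lemma}\label{lem:zeros}
There is an integer $c>0$, depending only on $G$, with the following property.
Let $D\subset\Gamma$ be a set of at most $ne-c$ points, with an even number of
points on each $\Gamma_i$. Then there is a real form $H$ of degree $n$ whose
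zeros on $\Gamma$ are simple and are exactly the points of $D$. Moreover one
can prescribe the sign of $H$ at one point of each $\Gamma_i\setminus D$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass Theorem, there is an even $n_0$ such that any choice
of signs on the components of $\R B$ is realized by a form of degree $n_0$
without zeros on $\R B$. So it is enough to find $H$ in degree $n'=n-n_0$,
regardless of signs. Set $c=n_0e+4g+1$.

If $n'e$ is odd, add to $D$ a point of the one-sided component of $\R B$
outside the image of $\Gamma$. Then a real divisor of $\mathcal O_B(n')(-D)$
has even degree on each component of $\R B$. Hence it is an integral
combination of divisors $z+\overline z$ with $z\in B$, and of divisors $z-z'$
with $z,z'$ on the same component of $\R B$. The class of $z-z'$ lies in the
identity component of the real part of the Jacobian of $B$. This component is
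a torus, so this class is twice a real class. It follows that
$\mathcal O_B(n')(-D)=\mathcal O_B(A+\overline A)$ for some divisor $A$.

Since $\deg A\ge2g$, the linear system $|A|$ has no base point, and we may
take $A$ effective and disjoint from $\R B$. The real divisor
$D+A+\overline A$ is cut out on $B$ by a real form of degree $n'$.
\end{proof}

\subsection{Perturbing a multiple curve}
Let $M>c$ be an even integer. For each $0\le a\le M-c$ and each $i$, we fix a
sign $s_{a,i}$ and an even integer $N_{a,i}\ge0$, such that
\begin{equation}\label{equ:budget}
\sum_iN_{a,i}\le(M-a)e^2-c.
\end{equation}

\begin{prop}\label{prop:rows}
There are a real form $F$ of degree $Me$, defining a non-singular curve $C$,
and numbers $0<y_0<\cdots<y_{M-c}<\rho$, such that:
\begin{enumerate}
\item $F$ is positive outside an arbitrarily small neighborhood of $\R B$;
\item if $N_{a,i}=0$, then $F$ has sign $s_{a,i}$ on $\Gamma_i\times\{y_a\}$;
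\item if $N_{a,i}>0$, $0<a<M-c$, and $s_{a-1,i}=s_{a+1,i}=s$, then
$\Gamma_i\times\{y_{a-1}\le|y|\le y_{a+1}\}$ contains $N_{a,i}-1$ rectangles,
lying alternately in $\{y>0\}$ and $\{y<0\}$, each of which contains an oval
of $C$. The sign of $F$ on the boundary of such a rectangle is $-s$ if $a$ is
even and $y<0$, and is $s$ otherwise.
\end{enumerate}
All these rectangles are pairwise disjoint.
\end{prop}

\begin{proof}
Choose pairwise disjoint closed arcs $\alpha_{a,i}\subset\Gamma_i$. By
Lemma~\ref{lem:zeros}, there is a form $H_a$ of degree $(M-a)e$ which has
exactly $N_{a,i}$ zeros on $\Gamma_i$, all simple and interior to
$\alpha_{a,i}$, and which has sign $s_{a,i}$ on
$\Gamma_i\setminus\alpha_{a,i}$. For $t>0$ small, set
$$F=G^M+\sum_{a=0}^{M-c}t^{(M-a)^2}G^aH_a,\qquad y_a=t^{2(M-a)}.$$
Property (1) is clear. Write $w_b=t^{(M-b)^2}|y|^b$. For $|y|=y_a$ we have
$w_b/w_a=t^{(b-a)^2}$. Hence $F(x,\pm y_a)$ has the sign of $(\pm1)^aH_a(x,0)$,
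uniformly on compact sets of $x$ on which $H_a(x,0)\ne0$. This proves (2).

Let $x_1,x_2$ be consecutive zeros of $H_a$ in $\alpha_{a,i}$, let $s'$ be the
sign of $H_a$ between them, and set $\epsilon=-ss'$. Consider the rectangle
$$R=[x_1,x_2]\times\{y_{a-1}\le\epsilon y\le y_{a+1}\}.$$
On $R$, the terms of index $a-1$ and $a+1$ in $F$ both have sign
$\epsilon^{a+1}s$, and $w_b=O(t)(w_{a-1}+w_{a+1})$ for $|b-a|\ge2$. The term
of index $a$ is also $O(t)(w_{a-1}+w_{a+1})$ on $\partial R$. On the sides
$|y|=y_{a\pm1}$ this was seen above. On the sides $x=x_j$ it follows from
$H_a(x_j,y)=O(|y|)$ and $|y|w_a=t^{2(M-a)-1}w_{a+1}$.

So $F$ has sign $\epsilon^{a+1}s$ on $\partial R$. At a point
$(x,\epsilon y_a)$ with $x$ fixed between $x_1$ and $x_2$, it has the opposite
sign $\epsilon^as'$. The signs $\epsilon$ alternate along $\alpha_{a,i}$, so
the rectangles are disjoint. All these sign conditions are open, and it
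remains to perturb $F$ into a form defining a non-singular curve.
\end{proof}

In both applications below, the two sides of (\ref{equ:budget}) differ by a
bounded amount, and the sign condition in (3) holds whenever $N_{a,i}>0$ and
$0<a<M-c$. Set $d=Me$, and let $M$ tend to infinity with $G$ fixed. The number
of rectangles is $\frac12d^2-O(d)$. By Harnack's bound, all of them but $O(d)$
contain exactly one oval, and $C$ has only $O(d)$ further ovals. In particular
$h(C)=O(d)$. An oval which is alone in its rectangle is empty, and its parity
is determined by the sign of $F$ on the boundary of the rectangle.

\subsection{Proof of Theorem \ref{thm:classif}}
The implication $(1)\Rightarrow(2)$ is trivial. Assume (2), and choose a
generic point inside the innermost oval of each nest. The line through two of
these points, and the non-singular conic through five of them, meet at least
twice each oval of the corresponding nests. This gives the conditions on the
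$\delta_i$. For large $d$, the open disks bounded by the innermost ovals are
more than $d/3$ apart, so Theorem~\ref{thm:main} gives $\sum b_i\le\frac38$.

Assume now (3). Let $e$ be a large even integer, and set
$m_i=\lfloor\delta_ie\rfloor-2$. We first construct a curve $B$ of degree $e$
with nests of depth $m_i+1$ in disjoint disks. Blow up $\C P^2$ at $r$ real
points in general position. The class
$$L=e[\C P^1]-\sum(2m_i+3)E_i$$
is positive on all $(-1)$-curves of the resulting del Pezzo surface, hence it
is nef. By Kodaira's vanishing theorem $H^1(L)=0$. In other words, the jets of
order $2m_i+2$ of a form of degree $e$ at these points can be prescribed
arbitrarily. Take a bounded family of real forms $G_\lambda$ whose jet at the
$i$-th point is $\prod_{j=1}^{m_i+1}(u^2+v^2-j\lambda^2)$ in affine
coordinates $(u,v)$ centered there. When $\lambda\to0$, the function
$\lambda^{-2m_i-2}G_\lambda(\lambda u,\lambda v)$ converges to
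$\prod(u^2+v^2-j)$. So for small $\lambda$, a small perturbation $G$ of
$G_\lambda$ defines the required curve $B$.

Let $\Gamma_1,\ldots,\Gamma_r$ lift the innermost ovals of these nests. Choose
$\mu_i\ge\frac83b_i$ with $\sum\mu_i=1$, and set $s_i=1$ if $\epsilon_i$ is
even, and $s_i=-1$ otherwise. We apply Proposition~\ref{prop:rows} with
$$N_{a,i}=2\Bigl\lfloor\frac{\mu_i}2\bigl((M-a)e^2-c\bigr)\Bigr\rfloor
\quad\mbox{and}\quad s_{a,i}=s_i\qquad\mbox{if }i\le r,$$
and with $N_{a,i}=0$ and $s_{a,i}=(-1)^a$ if $i>r$.

By property (2), each oval of $B$ with $i>r$ gives rise to $M-c$ parallel
ovals of $C$. Hence for $i\le r$, the rectangles near $\Gamma_i$ are
surrounded by a nest of $C$ of depth $m_i(M-c)$, and these $r$ nests lie in
disjoint disks. There are $\frac12\mu_id^2-O(d)$ rectangles near $\Gamma_i$.
The boundary sign is $s_i$ for all those with $a$ odd, and for half of those
with $a$ even, that is for $\frac38\mu_id^2-O(d)$ rectangles. By property (1),
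$F$ is positive on a one-sided circle of $\R P^2$, hence on the non-orientable
region of $C$. So we get at least $b_id^2-O(d)$ empty ovals of parity
$\epsilon_i$ inside the $i$-th nest.

Since $m_i/e$ tends to $\delta_i$, we obtain (1) by letting $e$ tend to
infinity, with $M$ large enough for each $e$. \qed

\subsection{Proof of Theorem \ref{thm:threshold}}
Let $B$ be a cubic with two real components, and set $M=d/3$ and
$m=\lceil\delta d\rceil$. Let $\Gamma_1$ be the lift of the oval such that $G$
is positive on its outer side, and let $\Gamma_2$ be the arc. For each $a$, we
take one of the two numbers $N_{a,i}$ as large as (\ref{equ:budget}) allows,
and the other one equal to $0$. The former is $N_{a,1}$ if $a$ is even and
$a\ge m+2$, and is $N_{a,2}$ otherwise. We take $s_{a,1}=(-1)^a$ for $a\le m$,
and all other signs equal to $1$.

By Proposition~\ref{prop:rows}, the curve $C$ has a nest of depth $m$ in
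$\Gamma_1\times(y_0,y_m)$. The rectangles near $\Gamma_1$ with $y<0$ lie
inside this nest, and have boundary sign $-1$. Their number is
$$\frac12\sum_{a\ge m,\ a\ \mathrm{even}}9(M-a)+O(d)=\frac{(d-3m)^2}8+O(d).$$
The $\frac38d^2-O(d)$ rectangles with boundary sign $1$ lie either near
$\Gamma_2$ or in $\Gamma_1\times\{y>y_m\}$, hence outside the nest. \qed

\begin{rem}
The threshold $\frac13$ has the same origin in the restriction and in the
construction. In Lemma~\ref{lem:alternation}, the number $3e$ is the
anticanonical degree of $X$. In the curves just constructed, the nest runs
along an anticanonical curve.
\end{rem}

\appendix
\section{}
We record two consequences of the previous sections.

\subsection{Maximal curves with a single nest}\label{app:M}
Denote by $\Sigma(\alpha,m,\beta)$ the arrangement made of a nest of depth
$m$, of $\alpha$ empty ovals outside this nest, and of $\beta$ empty ovals
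inside its innermost oval. For $m=1$, these arrangements include those of
Harnack's curves of even degree and of all maximal sextics.

\begin{prop}
If $d\ge24$ is even and $m>d/3$, then no maximal real $J$-curve of degree $d$
realizes $\Sigma(\alpha,m,\beta)$. If $\delta>\frac16$, and if $d$ is even and
large enough, then no maximal real algebraic curve of degree $d$ realizes
$\Sigma(\alpha,m,\beta)$ with $m\ge\delta d$.
\end{prop}

\begin{proof}
Set $d=2k$, and let $K_1$ and $K_2$ be the exterior of the outermost oval and
the interior of the innermost oval of the nest. Since $m\le k$, a maximal
curve satisfies $\alpha+\beta\ge2k^2-4k+2$. If $m>d/3$, then
Theorem~\ref{thm:main} gives $\alpha+\beta\le\frac32k(k+1)+3$, and these two
inequalities are incompatible for $k\ge12$. The second statement follows in
the same way from Theorem~\ref{thm:alg}.
\end{proof}

\begin{exa}
The arrangement $\Sigma(122,9,123)$ has the maximal number $254$ of ovals in
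degree $24$, and is prohibited. It has $127$ even ovals and $127$ odd ovals.
It satisfies the inequalities of Petrovsky and Arnold, the Gudkov--Rokhlin
congruence, and the bounds on nests given by lines and conics (see
\cite{Vir}). It also satisfies Rokhlin's complex orientation formula, if the
nest is oriented alternately and exactly $36$ of the inner empty ovals are
oriented like its innermost oval.
\end{exa}

\subsection{Curves of odd degree}
In odd degree, Harnack's curves have about $\frac12d^2$ ovals, all of the same
parity. This cannot happen inside a deep nest.

\begin{prop}
Let $C$ be a real $J$-curve of degree $d=2k-1\ge3$ with a nest of depth
$m>d/3$. Then the innermost oval of this nest surrounds at most
$\frac32k(k-1)+2+h(C)$ ovals of each parity.
\end{prop}

\begin{proof}
Let $K_1$ be a closed disk which lies inside the innermost oval and contains
all ovals surrounded by it. Let $K_2$ be a thin M\"obius band around the
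one-sided component of $\R C$. By Proposition~\ref{prop:conic}, a non-singular
conic $Z$ separates $K_1$ and $K_2$, so $K_1$ lies in the disk bounded by
$\R Z$. The line $L$ through two conjugated non-real points of $Z$ is real and
does not meet $\R Z$, hence $\R L$ avoids $K_1$. We may assume that $L$ is
transverse to $C$.

Color $\R P^2\setminus(\R C\cup\R L)$ alternately, so that the ovals of the
chosen parity in $K_1$ bound black regions from the outside. Smoothing
$C\cup L$ as in Section~\ref{sec:apply}, we get a flexible curve of degree
$2k$ with $w\le h(C)+1$. We conclude by Theorem~\ref{thm:classical}.
\end{proof}

\end{document}
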